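\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dist}{\operatorname{dist}}

\title[Dyadic square functions of indicator functions]{Sharp lower bounds for dyadic square functions of indicator functions: all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least possible $L^\alpha$ norm of the dyadic square function of an indicator function for every $2\le\alpha\le\infty$:
\[
\inf_{|A|=x}\|S_2(\one_A)\|_\alpha
=\Big\|\Big(\sum_{n\ge1}4^{-n}|b_n(\cdot+x)-b_n(\cdot)|\Big)^{1/2}\Big\|_\alpha ,
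\]
where $b_n$ is the $n$-th binary digit. For dyadic $x$ the infimum is attained by a van der Corput set. Together with the Brownian bound of Alpay and Ivanisvili for $\alpha\le2$, this determines the sharp lower bound for all $0<\alpha\le\infty$. We also prove that $[0,x)$ minimizes $\|S_1(\one_A)\|_\alpha$ for every $0<\alpha\le1$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

We work on $[0,1)$ with Lebesgue measure, and all sets are Borel. Let $\mathcal F_n$ be the $\sigma$-algebra generated by the dyadic intervals of length $2^{-n}$. Put $D_n=2^{-n}\Z\cap[0,1]$ and $D=\bigcup_{n\ge0}D_n$. For an integrable $f$ write $f_n=\E(f\mid\mathcal F_n)$ and $d_n=f_n-f_{n-1}$, and for $\beta\ge1$ let
\[
S_{\beta,N}(f)=\Big(\sum_{n=1}^N|d_n|^\beta\Big)^{1/\beta},\qquad
S_\beta(f)=\lim_{N\to\infty}S_{\beta,N}(f).
\]
Thus $S_2$ is the dyadic square function. We study the profile
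\[
\Lambda_{\alpha,\beta}(x)=\inf\big\{\|S_\beta(\one_A)\|_\alpha:\ A\subset[0,1),\ |A|=x\big\},\qquad x\in[0,1].
\]
Throughout, $x^*=\min\{x,1-x\}$ and $\rho(y)=\dist(y,\Z)$.

For $1<\alpha<\infty$, Burkholder's inequality \cite{Bur} says that $\|S_2(f)\|_\alpha$ and $\|f-f_0\|_\alpha$ are comparable. Hence $\Lambda_{\alpha,2}(x)$ has order $(x^*)^{1/\alpha}$. The first exact results beyond the trivial case $\alpha=2$ are due to Alpay and Ivanisvili \cite{AI}. If $\tau$ is the exit time from $(0,1)$ of Brownian motion started at $x$, then
\begin{equation}\label{eq:AI}
\Lambda_{\alpha,2}(x)^\alpha=\E_x\tau^{\alpha/2},\qquad 0<\alpha\le2 .
\end{equation}
The case $\alpha=1$ is their main theorem. The lower bound for the other exponents is \cite[Remark 4.5]{AI}. As indicated there, it is sharp by the same random walk construction: the squared square functions converge to $\tau$ in law and have bounded means. Their argument rests on the concavity of $t^{\alpha/2}$, and \eqref{eq:AI} fails for $\alpha>2$.

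We settle the remaining range. Let $b_n(\omega)\in\{0,1\}$ be the parity of $\lfloor2^n\omega\rfloor$, and define
\[
Y_x(\omega)=\sum_{n\ge1}4^{-n}\,|b_n(\omega+x)-b_n(\omega)|,\qquad \omega\in[0,1).
\]
For an integer $j=\sum_{i\ge0}\varepsilon_i2^i$ with $\varepsilon_i\in\{0,1\}$, let $\gamma_j=\sum_{i\ge0}\varepsilon_i2^{-i-1}$ be the $j$-th term of the van der Corput sequence. Put
\[
A_{k,n}=\bigcup_{0\le j<k}[\gamma_j,\gamma_j+2^{-n}),\qquad 0\le k\le2^n .
\]

\begin{theorem}\label{th:main}
For all $2\le\alpha\le\infty$ and all $x\in[0,1]$,
\[
\inf_{|A|=x}\|S_2(\one_A)\|_\alpha=\big\|\sqrt{Y_x}\big\|_\alpha .
\]
If $x=k/2^n$, the infimum is attained by $A_{k,n}$.
\end{theorem}

\begin{proposition}\label{pr:explicit}
The profile in Theorem~\ref{th:main} has the following properties.
\begin{itemize}
\item[(i)] For all $x\in[0,1]$,
\[
\Lambda_{4,2}(x)^4=\frac{x-2x^3+x^4}{3}-\frac1{12}\sum_{k\ge0}\frac{\rho(2^kx)}{16^k}.
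\]
\item[(ii)] If $x=k/2^n$ with $k$ odd, then $\Lambda_{\infty,2}(x)^2=(1-4^{-n})/3$. If $x\notin D$, then $\Lambda_{\infty,2}(x)^2=1/3$.
\item[(iii)] For $2\le\alpha<\infty$,
\[
\lim_{x\downarrow0}\frac{\Lambda_{\alpha,2}(x)^\alpha}{x}=3^{-\alpha/2}\,\frac{2^\alpha-1}{2^{\alpha-1}-1}.
\]
\end{itemize}
\end{proposition}

The first term in (i) is $\E_x\tau^2$, so the Takagi-type series measures exactly the failure of \eqref{eq:AI}. Part (ii) says that $\|S_2(\one_A)\|_\infty<1/\sqrt3$ forces $|A|$ to be a dyadic rational.

Theorem~\ref{th:main} comes from a more general statement. Let $\mathcal C$ be the family of all $\phi\in C([0,\infty))\cap C^2((0,\infty))$ such that
\[
t\mapsto t\,\phi''(t)\quad\text{is nonnegative and nondecreasing.}
\]
It contains $t\ln t$, all powers $t^\gamma$ with $\gamma\ge1$, and $e^{\lambda t}$ for $\lambda>0$.

\begin{theorem}\label{th:phi}
For all $\phi\in\mathcal C$ and all $x\in[0,1]$,
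\[
\inf_{|A|=x}\int_0^1\phi\big(S_2(\one_A)^2\big)=\int_0^1\phi(Y_x).
\]
\end{theorem}

\begin{remark}
The bound behind \eqref{eq:AI} works for general concave functions, but Theorem~\ref{th:phi} is false for general convex ones. Take $x=3/8$ and $\phi(t)=(9/64-t)_+^3$. For $A=[0,3/8)$ we have $S_2(\one_A)^2\ge9/64$ everywhere, whereas $Y_{3/8}=5/64$ on a set of measure $1/4$.
\end{remark}

For $S_1$, it is shown in \cite{AI} that $\Lambda_{1,1}$ is the Takagi function, and that for $0<\alpha<1$ one has $\Lambda_{\alpha,1}(x)\ge x^*$, which is sharp up to a constant factor as $x\to0$. Our next result gives the exact value.

\begin{theorem}\label{th:S1}
Let $\phi$ be continuous, concave and nondecreasing on $[0,\infty)$. Among all sets of measure $x$, the interval $[0,x)$ minimizes $\int_0^1\phi(S_1(\one_A))$. In particular,
\[
\Lambda_{\alpha,1}(x)^\alpha=\sum_{k\ge1}2^{-k}\Big(\sum_{j=0}^{k-1}\rho(2^jx)\Big)^{\alpha},\qquad 0<\alpha\le1 .
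\]
\end{theorem}

\begin{remark}[Comparison with earlier work]
The martingale of $A_{k,n}$ is implicit in the theory of approximately convex functions. Tabor and Tabor \cite{TT} proved that for $1\le\beta\le2$ the function $F_\beta(x)=2\sum_{n\ge1}2^{-n\beta}\rho(2^{n-1}x)$ satisfies
\[
F_\beta(x)\le\tfrac12\big(F_\beta(x-a)+F_\beta(x+a)\big)+|a|^\beta .
\]
The case $\beta=1$ is due to Boros \cite{Bor}, and Allaart \cite{All} gave another proof and found the dyadic equality cases. In our language, the sets $A_{k,n}$ minimize the \emph{mean} of $S_\beta^\beta$. For $\beta=2$ that mean equals $x(1-x)$ for every set, so this gives no information on the nonlinear functionals in Theorem~\ref{th:phi}.

We use the Bellman iteration of \cite{AI}. The induction in Section~\ref{sec:S1} is modelled on the proof of the optimality of bold play by Dubins and Savage \cite{DS}. Comparing two measures through the sign changes of their integrated distribution functions, as we do in Section~\ref{sec:key}, is a classical device; see \cite{KN}.
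\end{remark}

Thus the profile of $S_2$ is now known for every exponent. We do not determine $\Lambda_{\alpha,\beta}$ when $\beta=1<\alpha$, or when $1<\beta<2$ and $\alpha\ne\beta$.

\section{Proof of Theorem \ref{th:S1}}\label{sec:S1}

Suppose that a function $U$ on $[0,1]\times[0,\infty)$ satisfies the three-point inequality
\begin{equation}\label{eq:3pt}
U(x-a,s+a^\beta)+U(x+a,s+a^\beta)\ge2U(x,s)
\end{equation}
whenever $a,s\ge0$ and $x\pm a\in[0,1]$. Let $f=\one_A$. As in \cite[Lemma 3.1]{AI}, we apply \eqref{eq:3pt} on each dyadic interval of level less than $N$, with $x\pm a$ the averages of $f$ over its two halves. Summing, we get
\begin{equation}\label{eq:iter}
U(|A|,0)\le\int_0^1U\big(f_N,S_{\beta,N}(f)^\beta\big).
\end{equation}

Let $\phi$ be as in Theorem~\ref{th:S1}, and define the continuous function
\[
V(x,s)=\sum_{k\ge1}2^{-k}\phi\Big(s+\sum_{j=0}^{k-1}\rho(2^jx)\Big).
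\]
For $f=\one_{[0,x)}$, the function $|d_n|$ equals $\rho(2^{n-1}x)$ on the dyadic interval of level $n-1$ containing $x$, and vanishes elsewhere. Hence $V(x,0)=\int\phi(S_1(\one_{[0,x)}))$. The function $V$ is even and $1$-periodic in $x$, and nondecreasing in $s$. It satisfies
\begin{gather}
2V(x,s)=\phi(s+\rho(x))+V(2x,s+\rho(x)),\label{eq:Vrec}\\
V(x,s')-V(x,s)\le\phi(s')-\phi(s)\qquad(s'\ge s),\label{eq:Vconc}
\end{gather}
the latter by the concavity of $\phi$.

\begin{lemma}\label{lem:V}
The function $V$ satisfies \eqref{eq:3pt} with $\beta=1$.
\end{lemma}

\begin{proof}
By continuity we may assume that $l=x-a$ and $r=x+a$ lie in $D_n$. We use induction on $n$. For $n=0$ there is equality. Let $n\ge1$. By symmetry assume $x\le1/2$, so that $l\le\rho(r)$. Put $\sigma=s+x=s+a+l$ and $\sigma'=s+a+\rho(r)\ge\sigma$. By \eqref{eq:Vrec} and \eqref{eq:Vconc},
\begin{align*}
2V(l,s+a)+2V(r,s+a)&=\phi(\sigma)+V(2l,\sigma)+\phi(\sigma')+V(2r,\sigma')\\
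&\ge2\phi(\sigma)+V(2l,\sigma')+V(2r,\sigma').
\end{align*}
Since $4V(x,s)=2\phi(\sigma)+2V(2x,\sigma)$, it is enough to show that
\[
V(2l,\sigma')+V(2r,\sigma')\ge2V(2x,\sigma).
\]
If $r\le1/2$, then $\sigma'=\sigma+2a$, and this is the induction hypothesis.

If $r>1/2$, then $\sigma'=s+1-x$. The points $2l$ and $2r-1$ of $D_{n-1}$ have midpoint $x'=2x-\frac12\in[0,\frac12]$, and they are at distance at most $x'$ from it. Also $\sigma'\ge x'$. The induction hypothesis, monotonicity in $s$, and two uses of \eqref{eq:Vrec} give
\begin{align*}
V(2l,\sigma')+V(2r-1,\sigma')&\ge2V(x',\sigma'-x')\\
&=\phi(\sigma')+V(4x,\sigma')=2V(2x,\sigma).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:S1}]
By Lemma~\ref{lem:V}, \eqref{eq:iter} and \eqref{eq:Vconc}, for $f=\one_A$ we have
\[
V(|A|,0)\le\int_0^1\phi(S_1(f))+\int_0^1\big(V(f_N,0)-\phi(0)\big).
\]
The last integral tends to zero, because $f_N\to\one_A$ a.e.\ and $V(0,0)=V(1,0)=\phi(0)$.
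\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:phi} and Proposition \ref{pr:explicit}}

By a power of two we mean a number $2^j$ with $j\in\Z$. A nonzero dyadic rational $y$ is an odd multiple of a unique power of two $h$. The \emph{rounding walk} moves from $y$ to $y\pm h$, each with probability $1/2$, at \emph{cost} $h^2$. Its step lengths strictly increase. Started inside a closed dyadic interval $I$, it reaches an endpoint of $I$ after finitely many steps, at total cost at most $|I|^2/3$. Up to that time it commutes with the two affine maps of $I$ onto any other dyadic interval.

\begin{lemma}\label{lem:walk}
Run the rounding walk from $x=k/2^n\in D$ until it reaches $\{0,1\}$. Its set of step lengths has the same law as $\{2^{-j}:j\ge1,\ b_j(\omega+x)\ne b_j(\omega)\}$. Its total cost has the same law as $Y_x$, and as $S_2(\one_{A_{k,n}})^2$.
\end{lemma}

\begin{proof}
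We use induction on $n$, the case $n=0$ being trivial. Let $k$ be odd. Adding $x$ to $\omega$ changes the $n$-th digit and no later one. The first $n-1$ digits of $\omega+x$ are those of $\omega+x-2^{-n}$ if $b_n(\omega)=0$, and those of $\omega+x+2^{-n}$ if $b_n(\omega)=1$. Since $b_n$ is independent of the earlier digits, the claims about the digits and $Y_x$ follow.

The two halves of $A_{k,n}$ are rescaled copies of $A_{\lceil k/2\rceil,n-1}$ and $A_{\lfloor k/2\rfloor,n-1}$. So the martingale of $A_{k,n}$ stays at $x$ if $k$ is even, and makes one step of the rounding walk if $k$ is odd. This gives the last claim.
\end{proof}

For $\phi\in\mathcal C$ define
\[
U(x,s)=\int_0^1\phi(s+Y_x(\omega))\,d\omega .
\]
We have $0\le Y_x\le1/3$, and $Y_{x'}\to Y_x$ a.e.\ as $x'\to x$. Hence $U$ is continuous. Also $U(0,s)=U(1,s)=\phi(s)$. The following is the main step, and is proved in Section~\ref{sec:key}.

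\begin{proposition}\label{pr:key}
For every $\phi\in\mathcal C$, the function $U$ satisfies \eqref{eq:3pt} with $\beta=2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:phi}]
For the lower bound, modify $\phi$ on $[1,\infty)$ so that $t\phi''(t)=\phi''(1)$ there. The new function lies in $\mathcal C$, is no larger than the old one, and gives the same value of $U(x,0)$. So we may assume that $|U(x,s)|\le C(1+s^2)$. Since $S_2(\one_A)\in L^4$ by Burkholder's inequality, we can let $N\to\infty$ in \eqref{eq:iter} by dominated convergence. This gives $U(|A|,0)\le\int\phi(S_2(\one_A)^2)$.

For $x\in D$ equality is attained, by Lemma~\ref{lem:walk}. Let $x\notin D$ and fix $n$. Using the Rademacher functions as signs, define a dyadic martingale as follows. Put $X_0=x$. As long as $X_j\notin D$, let $X_{j+1}=X_j\pm\dist(X_j,D_{n+j})$. From the first time that $X_j\in D$, follow the rounding walk to $\{0,1\}$.

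Each step of the first phase ends that phase with probability $1/2$. So the martingale converges a.e.\ to the indicator of a set $A_n$ of measure $x$. The first phase moves the martingale by at most $2^{-n}$ and contributes at most $4^{-n}/3$ to $S_2^2$. By the continuity of $U$, we get $\int\phi(S_2(\one_{A_n})^2)\to U(x,0)$. We also record that
\begin{equation}\label{eq:sup}
\|S_2(\one_{A_n})\|_\infty^2\le(1+4^{-n})/3 .
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Proposition~\ref{pr:explicit}]
For $\alpha<\infty$, apply Theorem~\ref{th:phi} to $\phi(t)=t^{\alpha/2}$ and use Lemma~\ref{lem:walk}. Letting $\alpha\to\infty$ gives the lower bound for $\alpha=\infty$.

If $x$ is an odd multiple of $2^{-n}$, then with positive probability the walk makes all the steps $2^{-n},\dots,2^{-1}$. Thus $\|Y_x\|_\infty=(1-4^{-n})/3$, and $A_{k,n}$ is extremal. If $x\notin D$, one of its two neighbours $x'$ in $D_n$ is an odd multiple of $2^{-n}$. The first $n$ digits of $\omega+x$ and $\omega+x'$ agree on a set of positive measure that is independent of $b_1,\dots,b_n$. Hence $\|Y_x\|_\infty\ge(1-4^{-n})/3$ for every $n$. Together with \eqref{eq:sup}, this proves Theorem~\ref{th:main} and (ii).

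In (i) and (iii) we may assume $x\in D$, by continuity. Let $X$ be the position of the walk, $Z$ its accumulated cost, and $W$ the accumulated sum of the fourth powers of its steps. Then $X^3-3XZ$ and $X^4-6X^2Z+3Z^2+2W$ are martingales. Evaluating them at the final time, when $X\in\{0,1\}$, gives
\[
3\,\E Z^2=x-2x^3+x^4-2\,\E W .
\]
The digits $b_j(\omega+x)$ and $b_j(\omega)$ differ on a set of measure $2\rho(2^{j-1}x)$. So $\E W=2\sum_{j\ge1}16^{-j}\rho(2^{j-1}x)$ by Lemma~\ref{lem:walk}, and (i) follows.

For (iii), let $h=2^{-n}$ with $h/2<x\le h$. Paths absorbed at $0$ before reaching $h$ contribute $O(h^\alpha)=o(x)$ to $\E Z^{\alpha/2}$. For $1\le j\le n$, the walk is absorbed at $0$ from the point $2^{-j}$ with probability $2^{j-1}x$, and then $0\le4^{1-j}/3-Z\le h^2/3$. It reaches $1$ with probability $x$, and then $0\le1/3-Z\le h^2/3$. By dominated convergence, the limit in (iii) equals $3^{-\alpha/2}\big(1+\sum_{j\ge1}2^{(j-1)(1-\alpha)}\big)$, as claimed.
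\end{proof}

\section{Proof of Proposition \ref{pr:key}}\label{sec:key}

We write the difference of the two sides of \eqref{eq:3pt} as an integral of $\phi''$ against two kernels. These kernels may change sign. We show that their positive parts lie at larger costs and outweigh their negative parts.

\subsection{Exit measures}
In this section all positions of the walk are dyadic rationals. Let $y\ge0$ and let $h\ge y$ be a power of two. Run the walk from $y$ until it reaches $\{0,h\}$, and let $Z$ be the total cost. Define a measure on $[0,h^2/3]$ by
\[
w_y(\,\cdot\,)=h\,\mathbb P\big(\text{the walk stops at }h,\ \ h^2/3-Z\in\,\cdot\,\big).
\]
It does not depend on $h$. Indeed, from $h$ the walk goes to $2h$ with probability $1/2$ at cost $h^2$, and otherwise to $0$. Put
\[
\Gamma_y(t)=\int(t-u)_+\,dw_y(u),\qquad B(y,t)=yt-\frac{y^3}{3},\qquad [y]_h=\dist(y,2h\Z).
\]
We will repeatedly use the identities
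\begin{align}
B(y-a,t+a^2)+B(y+a,t+a^2)&=2B(y,t),\label{eq:I1}\\
B(h+y,t)-B(h-y,t)&=2B(y,t-h^2).\label{eq:I2}
\end{align}

\begin{lemma}\label{lem:Gamma}
Let $y\ge0$ and let $h$ be a power of two.
\begin{itemize}
\item[(a)] $\Gamma_y$ is convex, nonnegative, and zero on $(-\infty,0]$. Moreover $\Gamma_y(t)\ge B(y,t)$, with equality if $y\le h$ and $t\ge h^2/3$.
\item[(b)] $\Gamma_{2y}(4t)=8\Gamma_y(t)$.
\item[(c)] If $y\le h$, then $\Gamma_{h+y}(t)=\Gamma_{h-y}(t)+2\Gamma_y(t-h^2)$.
\item[(d)] $\Gamma_y(t)\ge B([y]_h,t)$, with equality if $h^2/3\le t\le h^2$.
\item[(e)] Let $y\le\frac12$. Put $E_y(t)=12B(y,\frac1{12})t-B(y,t)_+$ on $[0,\frac1{12}]$, and $E_y=0$ elsewhere. Then $E_y\ge0$,
\[
\Gamma_y\le B(y,\cdot)_++E_y,\qquad\text{and}\qquad\int E_y=\frac{y^3(1-4y^2)}{72}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:I1}, $B(\text{position},\,t+\text{cost})$ is a martingale along the walk. Hence $\int(t-u)\,dw_y(u)=B(y,t)$, which gives (a). Part (b) is scaling.

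For (c), run the walk from $h+y$ to $\{h,2h\}$. The paths ending at $h$ are the reflections of the paths from $h-y$ to $h$, and they contribute $w_{h-y}$. The paths ending at $2h$ are the translates of the paths from $y$ to $h$, and they contribute $2w_y$ shifted by $h^2$.

If $y>h$, choose a power of two $h'\ge h$ with $h'<y\le2h'$. By (c), $\Gamma_y\ge\Gamma_{2h'-y}$, with equality for $t\le h^2$. Also $[2h'-y]_h=[y]_h$. Iterating and then using (a) gives (d).

Finally, (e) follows by bounding the convex function $\Gamma_y$ by its chord on $[0,\frac1{12}]$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $l\le r$, $m=\frac{l+r}2\ge0$ and $a=\frac{r-l}2$. Let $h\le2a$ be a power of two, and let $h^2/12\le t\le h^2/3$. Then
\begin{itemize}
\item[(i)] $B([l]_h,t+a^2)+B([r]_h,t+a^2)\ge2\Gamma_m(t)$;
\item[(ii)] if $l\le0$, then $B([r]_h,t+a^2)+2|l|t\ge2\Gamma_m(t)$.
\end{itemize}
\end{lemma}

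\begin{proof}
By scaling assume $h=1$, so that $a\ge1/2$. Write $[y]=[y]_1$ and
\[
g(y)=B([y],\tfrac13)=\tfrac13[y](1-[y]^2).
\]
The function $g$ is $\frac23$-Lipschitz, and $\frac14\rho\le g\le\frac23\rho$. By Lemma~\ref{lem:Gamma}, $\Gamma_m(\frac13)=g(m)$ and $\Gamma_m(\frac1{12})=g(2m)/8$. The left-hand sides of (i) and (ii) are affine in $t$ and $\Gamma_m$ is convex. So it suffices to consider $t=\frac1{12}$ and $t=\frac13$.

For $t=\frac1{12}$ we have $t+a^2\ge\frac13$. The left side of (i) is at least $g(l)+g(r)\ge\frac14\rho(2m)\ge\frac14g(2m)$. The left side of (ii) is at least $g(r)+|l|/6\ge\frac14g(2m)$.

For $t=\frac13$ we prove (i) for every $a\ge0$. If $a^2\ge\frac23$, its left side is at least
\[
a^2([l]+[r])\ge\tfrac23[2m]=\tfrac43\rho(m)\ge2g(m).
\]
If $a^2\le\frac23$, we may assume $m\in[0,1]$, by evenness and periodicity. Then $l,r\in[-1,2]$ and $t'=t+a^2\in[\frac13,1]$. For $y\in[-1,2]$ we have $B([y],t')\ge B(y,t')$. For $y<0$ this holds because $B(y,t')=-B([y],t')\le0$, and for $y>1$ it follows from \eqref{eq:I2}. Now \eqref{eq:I1} gives (i).

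Applying this to the pair $(0,r)$, and using $a\ge r/2$ when $l\le0$, we get
\[
B([r],\tfrac13+a^2)\ge2g(r/2)\ge2g(m)-\tfrac23|l|.
\]
This is (ii) at $t=\frac13$.
\end{proof}

\subsection{Reduction to two kernels}
By continuity it suffices to prove \eqref{eq:3pt} when $x-a$ and $x+a$ are distinct points of $D$. Let $I$ be the smallest closed dyadic interval containing both. Its centre lies strictly between them. Map $I$ affinely onto $[0,2]$, so that $x$ goes to a point of $[1,2]$, and rescale all costs accordingly. The two points become $1-p$ and $1+q$, where $0<p\le q\le1$. From now on
\[
a=\frac{p+q}2,\qquad m=\frac{q-p}2,\qquad\delta=\frac12-m,\qquad\theta=1+\frac{p^2}3-a^2 .
\]
The midpoint of the two points is $1+m$. Since $p\le a\le(1+p)/2$, we have $\frac13\le\theta\le1$.

The family $\mathcal C$ is a convex cone, and it is invariant under $\phi\mapsto\phi(s+\lambda\,\cdot)$ for $s\ge0$ and $\lambda>0$. So we absorb $s$ and the scaling into $\phi$. For $i\in\{0,2\}$ let $\phi_i(t)=\E\phi(t+Z_i)$, where $Z_i$ is the rescaled cost of finishing the original walk from the endpoint $i$ of $I$. Then $\phi_0,\phi_2\in\mathcal C$, and one of the following holds.
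\begin{itemize}
\item[(A)] The endpoint $2$ comes from a point of $(0,1)$. The first step from it has rescaled length at least $2$. So $\phi_2=\psi(\cdot+4)$ for some $\psi\in\mathcal C$.
\item[(B)] The endpoint $2$ comes from $0$ or $1$, so $\phi_2=\phi$. If $I=[0,1]$, then $\phi_0=\phi$. Otherwise $Z_0=4$ with probability at least $1/2$, so $\phi_0''\ge\frac12\phi''(\cdot+4)$.
\end{itemize}
In the new coordinates, stopping the walk at $\{0,2\}$ shows that
\[
2U(y,\sigma)=\int\phi_2(\sigma+\tfrac43-u)\,dw_y(u)+\int\phi_0(\sigma+\tfrac43-u)\,dw_{2-y}(u).
\]
Define
\begin{align*}
\Delta^+(t)&=\tfrac12\big(\Gamma_{1-p}(t+a^2)+\Gamma_{1+q}(t+a^2)\big)-\Gamma_{1+m}(t),\\
\Delta^-(t)&=\tfrac12\big(\Gamma_{1+p}(t+a^2)+\Gamma_{1-q}(t+a^2)\big)-\Gamma_{1-m}(t).
\end{align*}
By \eqref{eq:I1}, these piecewise linear functions have compact support in $(-\infty,\frac43)$. Throughout the rest of the proof we abbreviate
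\[
c=\tfrac43-t .
\]
After two integrations by parts, \eqref{eq:3pt} becomes
\begin{equation}\label{eq:goal}
\int\phi_2''(c)\,\Delta^+(t)\,dt+\int\phi_0''(c)\,\Delta^-(t)\,dt\ge0 .
\end{equation}

Both kernels can be expressed through
\[
P(t)=P_{p,q}(t)=\tfrac12\big(\Gamma_{1-p}(t+a^2)+\Gamma_{1-q}(t+a^2)\big)-\Gamma_{1-m}(t).
\]
Indeed, Lemma~\ref{lem:Gamma}(c) gives
\begin{equation}\label{eq:DP}
\begin{aligned}
\Delta^-(t)&=P(t)+\Gamma_p(t+a^2-1),\\
\Delta^+(t)&=P(t)+\Gamma_q(t+a^2-1)-2\Gamma_m(t-1).
\end{aligned}
\end{equation}
By \eqref{eq:I1} and \eqref{eq:I2}, the affine function
\[
L(t)=\tfrac12\big(B(1-p,t+a^2)+B(1-q,t+a^2)\big)
\]
satisfies
\[
L(t)=B(1-a,t+pq)=B(1-m,t)+p(\theta-t).
\]
Therefore
\begin{equation}\label{eq:Pflat}
P\ge P^\flat:=L_+-\Gamma_{1-m},\qquad P(t)=P^\flat(t)=p(\theta-t)\quad\text{for }t\ge\tfrac13 .
\end{equation}
Since $p(\theta-t)=-B(p,t+a^2-1)$, it follows from \eqref{eq:DP} and \eqref{eq:I1} that
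\begin{align}
&\Delta^\pm(t)\ge P(t)&&\text{for }t\le1,\label{eq:F1}\\
&\Delta^-(t)\ge0,\quad\Delta^+(t)\ge2B(m,t-1)-2\Gamma_m(t-1)&&\text{for }t\ge\tfrac13 .\label{eq:F2}
\end{align}
Finally, if $h\le\min\{1,2a\}$ is a power of two, then
\begin{equation}\label{eq:F3}
P(t)\ge0\qquad\text{for }t\le h^2/3 .
\end{equation}
For $t\le0$ this is clear. For $t>0$, apply Lemma~\ref{lem:top}(i) to the pair $(1-q,1+p)$, with the power of two $h'\le h$ for which $t\in[h'^2/12,h'^2/3]$. Then use $[1+p]_{h'}=[1-p]_{h'}$ and Lemma~\ref{lem:Gamma}(d).

\subsection{The case $a\ge1/2$}
We use two pairs of weights:
\begin{align*}
&\text{(I)}\quad k_+(c)=\frac1c+\frac1{2(c+4)},\qquad k_-(c)=\frac1c;\\
&\text{(II)}\quad k_+(c)=k_-(c)=\frac{23}{4(c+4)} .
\end{align*}

\begin{lemma}\label{lem:large}
If $a\ge1/2$, then for both pairs of weights
\[
\int_{-\infty}^\theta P^\flat(t)\,k_+(c)\,dt\ge\int_\theta^{4/3}\max\{-\Delta^+(t),0\}\,k_-(c)\,dt .
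\]
\end{lemma}

\begin{proof}
Put $e=1-q$, $v=(1-p)/2$ and $\mu=1-a$. Then
\[
0\le e\le\min\{p,\tfrac12\},\qquad m=v-\tfrac e2,\qquad\mu=v+\tfrac e2\le\tfrac12,\qquad\delta=\tfrac{p+e}2\le p .
\]
We show that the number $vp\,\nu$ separates the two sides, where
\[
\nu=0.602-0.512v+0.134v^2 .
\]

\smallskip
\noindent\textit{Step 1: the right-hand side.}
Let $t\ge\theta$ and $u=t-1$. If $u\ge\frac1{12}$, then $\Delta^+(t)\ge0$ by \eqref{eq:F2}. Let $u\le\frac1{12}$, and put $\chi=24B(v,\frac1{12})u_+$ and $\theta_0=1+p^2/3-(1-v)^2\le\theta$. We claim that
\begin{equation}\label{eq:two}
-\Delta^+(t)\le\min\{-2B(v,u),\ p(t-\theta_0)\}+\chi .
\end{equation}

By \eqref{eq:F2} and Lemma~\ref{lem:Gamma}(e), $-\Delta^+(t)\le24B(m,\frac1{12})u_+-2B(m,u)$. This expression equals $2m|u|+\frac23m^3$ for $u\le0$ and $\frac23m^3(1-12u)$ for $u\ge0$. It increases with $m$, and $m\le v$, so the first bound in \eqref{eq:two} follows.

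For the second bound, write
\[
-\Delta^+(t)=p(t-\theta)+2\Gamma_m(u)-\Gamma_q(u+a^2).
\]
The case $u\le0$ is immediate. Let $u\ge0$. Since $B(\cdot,\frac1{12})$ is $\frac16$-Lipschitz on $[0,\frac12]$, we have $2\Gamma_m(u)\le\chi+2eu\le\chi+e/6$. By Lemma~\ref{lem:Gamma}(d) with $h=\frac12$, we have $\Gamma_q(u+a^2)\ge B(e,\frac14)\ge e/6$. This proves \eqref{eq:two}.

Since $\chi=2E_v(u)+2B(v,u)_+$, we conclude that for all $t\ge\theta$,
\[
-\Delta^+(t)\le R(t)+2E_v(t-1),\qquad R(t):=\big(\min\{-2B(v,t-1),\,p(t-\theta_0)\}\big)_+ .
\]
The graph of $R$ is a triangle of area $\frac49vp(1-v)^2$. In the variable $c$, its vertices lie over the points $(1-v)c_i\ge\frac14$, where
\[
c_1=1+\frac v3,\qquad c_2=1-v,\qquad c_3=\frac{1+v}3 .
\]
A triangular probability density with knots $c_1,c_2,c_3$ is the law of $\sum\xi_ic_i$, where $\xi$ is uniformly distributed on the simplex. Hence
\[
\int\frac{R(t)}c\,dt=\tfrac49vp(1-v)J(v),\qquad J(v)=\E\Big(\sum\xi_ic_i\Big)^{-1}.
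\]
The function $J$ is convex on $[0,\frac12]$, and
\[
J(0)=3-\tfrac32\ln3<1.353,\qquad J(\tfrac12)=\tfrac{21}4\ln\tfrac73-3<1.453 .
\]
So $J(v)\le1.353+0.2v$. For the pair (II) we simply use $k_-\le\frac{23}{17}<1.353$ on $c\ge\frac14$. For both pairs, $k_-\le4$ on $c\ge\frac14$, and
\[
2\int E_v=\frac{v^3p(1+2v)}{36}\le\frac{v^3p}{18}.
\]
So the right-hand side in the lemma is at most
\[
vp\Big(\tfrac49(1-v)(1.353+0.2v)+\tfrac29v^2\Big)\le vp\,\nu .
\]

\smallskip
\noindent\textit{Step 2: the left-hand side.}
For both pairs, $k_+$ is convex and decreasing, and
\begin{gather*}
k_+(1)\le1.15,\qquad k_+(\tfrac53)\ge0.68,\qquad k_+(\tfrac{19}{16})\ge0.93,\\
k_+(\tfrac{13}{12}-\tfrac\mu3)\ge1.02+0.29\mu .
\end{gather*}
The last bound follows from the tangent line at $\frac{13}{12}$ and $\mu\le\frac12$.

We have $\Gamma_{1-m}(t)=\Gamma_m(t)+2\Gamma_\delta(t-\frac14)$. So Lemma~\ref{lem:Gamma}(e) gives
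\[
P^\flat(t)\ge Q(t)-E_m(t)-2E_\delta(t-\tfrac14),
\]
where $Q(t)=L(t)_+-B(m,t)_+-2B(\delta,t-\frac14)_+$. The two error terms are supported in $c\ge1$. Since $1-4m^2\le4\delta$ and $1-4\delta^2\le4m$, their total integral is at most
\[
\frac{m\delta}{18}(m^2+2\delta^2)\le\frac{m\delta}{36}\le\frac{\mu p}{36}.
\]
Their integral against $k_+$ is therefore at most $0.032\,\mu p$.

The function $Q$ is piecewise linear, with knots
\[
t_0=\frac{\mu^2}3-pq,\qquad t_1=\frac{m^2}3,\qquad t_2=\frac14+\frac{\delta^2}3 .
\]
Direct computation gives
\begin{gather*}
\ell:=t_1-t_0=p-\frac{e(1+2p)}3\in[0,1],\qquad t_2-t_1=\frac{1-m}3,\\
\theta-t_2=\mu+\frac{e(2a-1)}3\ge\mu .
\end{gather*}
It vanishes for $t\le t_0$, has slope $\mu$ on $[t_0,t_1]$, has slope $e\ge0$ on $[t_1,t_2]$, and equals $p(\theta-t)$ for $t\ge t_2$. So the region under its graph over $(-\infty,\theta]$ contains the following three pieces.
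\begin{itemize}
\item Over $[t_0,t_1]$, a triangle of area $\mu\ell^2/2$. Its centroid has $t\ge-\frac13$, that is, $c\le\frac53$.
\item Over $[t_1,t_2]$, a trapezoid of area at least $\mu(1-m)(\ell+p)/6$. Its centroid has $t\ge\frac{t_1+t_2}2\ge\frac7{48}$, that is, $c\le\frac{19}{16}$.
\item Over $[t_2,t_2+\mu]$, a triangle of area $p\mu^2/2$. Its centroid has $c\le\frac{13}{12}-\frac\mu3$.
\end{itemize}
By Jensen's inequality on each piece, the left-hand side in the lemma is at least $\mu pK$, where
\[
K=0.68\,\frac{\ell^2}{2p}+0.155(1-m)\Big(1+\frac\ell p\Big)+0.51\mu+0.145\mu^2-0.032 .
\]

\smallskip
\noindent\textit{Step 3: comparison.}
Using $p=1-2v$, $m\le v$ and $(1-v)e/p=e+ve/p\le e+v$, we get
\begin{gather*}
\frac{\ell^2}{2p}\ge\ell-\frac p2=\frac12-v-e\Big(1-\frac43v\Big),\\
(1-m)\Big(1+\frac\ell p\Big)\ge(1-v)\Big(2-\frac e{3p}-\frac{2e}3\Big)\ge2-\frac73v-e .
\end{gather*}
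Together with $\mu=v+e/2$ and $0\le v\le\frac12$, this yields
\[
K\ge0.618-0.532v+0.145v^2-e(0.58-0.9v)\ge(1-e)\nu .
\]
Finally, $\mu(1-e)=v+e(\frac12-\mu)\ge v$. Hence $\mu pK\ge vp\,\nu$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $a\ge1/2$]
By \eqref{eq:Pflat}--\eqref{eq:F3}, we have $\Delta^\pm\ge P\ge\max\{P^\flat,0\}$ on $(-\infty,\theta]$, and $\Delta^-\ge0$ everywhere. Put $c_0=\frac43-\theta$.

In case (A), let $\kappa=(c_0+4)\psi''(c_0+4)$. Then $\phi_2''(c)\ge\kappa/(c+4)$ for $t\le\theta$, and the reverse inequality holds for $t\ge\theta$. By Lemma~\ref{lem:large} with the pair (II), the first integral in \eqref{eq:goal} is nonnegative. So is the second, because $\Delta^-\ge0$.

In case (B), let $\kappa=c_0\phi''(c_0)$. For $t\le\theta$ we have $\phi_2''(c)\ge\kappa/c$ and $\phi_0''(c)\ge\kappa/(2(c+4))$. For $t\ge\theta$ we have $\phi_2''(c)\le\kappa/c$. Now \eqref{eq:goal} follows from Lemma~\ref{lem:large} with the pair (I).
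\end{proof}

\subsection{The case $a\le1/2$}
Call a bounded function $F$ with compact support in $(-\infty,\frac43)$ \emph{admissible} if
\[
\int_{-\infty}^T\frac{F(t)}c\,dt\ge0\qquad\text{for every }T .
\]
Suppose that $F$ is admissible, $k\ge0$, and $c\,k(t)$ is nonincreasing in $t$. Then $\int_{-\infty}^TFk\ge0$ for every $T$, by the second mean value theorem. This applies to $k(t)=\phi_i''(c)$. So it suffices to show that $\Delta^+$ and $\Delta^-$ are admissible when $a\le1/2$.

For fixed $m$, the number $\theta=1+(a-m)^2/3-a^2$ decreases with $a$. Hence
\begin{equation}\label{eq:theta}
\theta\ge\frac34+\frac{\delta^2}3\qquad\text{if }a\le\frac12 .
\end{equation}
If $p\le\frac12\le q$, then Lemma~\ref{lem:Gamma}(d) with $h=\frac12$ improves \eqref{eq:Pflat} to
\begin{equation}\label{eq:lines}
P\ge\max\{0,L_1,L\}-\Gamma_{1-m},
\end{equation}
where, by \eqref{eq:I1},
\[
L_1(t)=\tfrac12\big(B(p,t+a^2)+B(1-q,t+a^2)\big)=B(\delta,t+a-\tfrac14).
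\]

\begin{lemma}\label{lem:gain}
If $a\le\frac12$ and $m>\frac14$, then $P\one_{(-\infty,1/3]}$ is admissible, and
\[
\int_{-\infty}^{1/3}\frac{P(t)}c\,dt\ge p\Big(\frac3{19}\delta+\frac5{12}m^2\Big).
\]
\end{lemma}

\begin{proof}
Here $p\le\frac12\le q$. Consider the right side of \eqref{eq:lines} for $p=0$ and the same $m$:
\[
H(t)=\max\{0,\ B(\delta,t+m-\tfrac14),\ B(1-m,t)\}-\Gamma_{1-m}(t).
\]
We will apply Lemma~\ref{lem:large} to the pair $(\tilde p,\tilde q)=(4m-1,1)$, and we mark the corresponding objects with a tilde. We have $\tilde a=2m>\frac12$ and $\tilde m=2\delta$. By scaling,
\[
8H(t/4)=\max\{0,\ \tilde L(t),\ B(1+\tilde m,t)\}-\Gamma_{1+\tilde m}(t).
\]
For $t\le\tilde\theta\le1$ we have $\Gamma_{1+\tilde m}(t)=\Gamma_{1-\tilde m}(t)$. So this function is at least $\tilde P^\flat(t)$, which is nonnegative on $[\frac13,\tilde\theta]$. For $t\ge\tilde\theta$ it equals $\tilde\Delta^+(t)$, because $\Gamma_1=B(1,\cdot)_+$ and $\tilde L(t)+B(1,t+\tilde a^2-1)=B(1+\tilde m,t)$. It is nonpositive there, because $\tilde L\le\Gamma_{1-\tilde m}\le\Gamma_{1+\tilde m}$.

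Thus $H\ge0$ on $[\frac1{12},\tilde\theta/4]$ and $H\le0$ on $[\tilde\theta/4,\infty)$. In particular $H=0$ on $[\frac13,\infty)$, where $\Gamma_{1-m}=B(1-m,\cdot)$. Lemma~\ref{lem:large} with the pair (II) gives
\[
\int\frac{H(t)}{\frac43-t}\,dt=\int\frac{H(t/4)}{\frac{16}3-t}\,dt\ge0 .
\]

Since $L_1(t)=B(\delta,t+m-\frac14)+p\delta$ and $L(t)=B(1-m,t)+p(\theta-t)$, we have $P\ge H$ on $(-\infty,\frac13]$. Also $P\ge0$ on $(-\infty,\frac1{12}]$, by \eqref{eq:F3}. So $P\ge0$ on $(-\infty,\tilde\theta/4]$. For $\tilde\theta/4\le T\le\frac13$ we have
\[
\int_{-\infty}^TP/c\ge\int_{-\infty}^TH/c\ge\int H/c\ge0 .
\]
This proves admissibility.

Put $t_3=\delta^2/3+\delta-\frac14$ and $t_4=\frac13-m^2$. The maximum defining $H$ is attained by its second entry on $[t_3,t_4]$, and by its third entry on $[t_4,\frac13]$. On the first interval $P-H\ge p\delta$ and $c\le\frac{19}{12}$, and its length is $\frac13-\frac43\delta^2\ge\frac14$. On the second interval, by \eqref{eq:theta},
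\[
\frac{P(t)-H(t)}c\ge p\,\frac{\theta-t}{\frac43-t}\ge p\Big(\theta-\frac13\Big)\ge\frac5{12}p .
\]
Adding these two contributions to $\int H/c\ge0$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:adm}
For all $0<p\le q\le1$, the function $P\one_{(-\infty,1/3]}$ is admissible.
\end{lemma}

\begin{proof}
Suppose first that $q>\frac12$. If $a\ge\frac12$, use \eqref{eq:F3}. If $a\le\frac12$ and $m>\frac14$, use Lemma~\ref{lem:gain}. Now let $a\le\frac12$ and $m\le\frac14$. We show that $P\ge0$ on $(-\infty,\frac13]$. For $t\le\frac1{12}$ this is \eqref{eq:F3}.

Put $\varepsilon=\frac14-m=\delta-\frac14$. Since $a=q-m>\delta$, identity \eqref{eq:I2} gives, for $t\ge\frac1{12}$,
\[
L_1(t)-B(m,t)\ge B(\delta,t+\varepsilon)-B(m,t)=\delta\varepsilon+2B(\varepsilon,t-\tfrac1{16})\ge\frac\varepsilon4 .
\]
By Lemma~\ref{lem:Gamma}, $\Gamma_{1-m}(\frac1{12})=B(m,\frac1{12})$ and
\[
\Gamma_{1-m}(\tfrac{13}{48})-B(m,\tfrac{13}{48})=2\Gamma_\delta(\tfrac1{48})=2B(m,\tfrac1{48})=\tfrac23m(\tfrac14+m)\varepsilon\le\frac\varepsilon{12}.
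\]
By convexity, $L_1\ge\Gamma_{1-m}$ on $[\frac1{12},\frac{13}{48}]$. Next,
\[
L(t)-L_1(t)=B(\tfrac12-p,\,t+a^2-\tfrac14),
\]
which is nonnegative at $t=\frac{13}{48}$ because $a\ge\frac14$. Also $L(\frac13)\ge\Gamma_{1-m}(\frac13)$, by \eqref{eq:Pflat}. So $L\ge\Gamma_{1-m}$ on $[\frac{13}{48},\frac13]$. By \eqref{eq:lines}, $P\ge0$ on $(-\infty,\frac13]$.

Suppose now that $q\le\frac12$. By Lemma~\ref{lem:Gamma}(b) and (c),
\[
P_{p,q}(t)=F(t)+\tfrac14P_{2p,2q}(4t-1),
\]
where
\[
F(t)=\tfrac12\big(\Gamma_p(t+a^2)+\Gamma_q(t+a^2)\big)-\Gamma_m(t).
\]
Let $h$ be the power of two with $a<h\le2a$. For $t\le h^2/3$ we have $F(t)\ge0$, by Lemma~\ref{lem:top}(i) for the pair $(-p,q)$ and the powers of two not exceeding $h$. For $t\ge h^2/3$ we have $\Gamma_m(t)=B(m,t)$, so \eqref{eq:I1} gives $F(t)\ge B(p,t+a^2)\ge0$. Hence, for $T\le\frac13$,
\[
\int_{-\infty}^T\frac{P_{p,q}(t)}{\frac43-t}\,dt\ge\frac14\int_{-\infty}^{4T-1}\frac{P_{2p,2q}(u)}{\frac{13}3-u}\,du .
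\]
The right side is nonnegative if the lemma holds for $(2p,2q)$, since $4T-1\le\frac13$ and $(\frac43-u)/(\frac{13}3-u)$ decreases. Finitely many doublings lead to the case $q>\frac12$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $a\le1/2$]
By \eqref{eq:F1} and \eqref{eq:F2}, $\Delta^-\ge P\one_{(-\infty,1/3]}$. So $\Delta^-$ is admissible by Lemma~\ref{lem:adm}.

We turn to $\Delta^+$. Let $b=\frac{13}{12}$ if $m>\frac14$, and $b=\frac{49}{48}$ if $m\le\frac14$. By \eqref{eq:F2} and Lemma~\ref{lem:Gamma}(a), $\Delta^+\ge0$ on $[b,\infty)$. We claim that
\[
\Delta^+(t)\ge G(t):=p(\theta-t)-2p(t-1)_+\qquad\text{for }t\ge\tfrac13 .
\]
For $t\le1$ this follows from \eqref{eq:Pflat} and \eqref{eq:F1}. Let $h$ be the power of two with $a<h\le2a$. For $0<t-1\le h^2/3$, it follows from \eqref{eq:DP}, Lemma~\ref{lem:Gamma}(d), and Lemma~\ref{lem:top}(ii) for the pair $(-p,q)$. For $t-1\ge h^2/3$, \eqref{eq:F2} gives $\Delta^+(t)\ge0\ge G(t)$.

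Thus $\Delta^+\ge P\one_{(-\infty,1/3]}+G\one_{(1/3,b]}$. The first summand is admissible, and $G$ changes sign once, from positive to negative. So it remains to check that
\begin{equation}\label{eq:last}
\int_{-\infty}^{1/3}\frac{P(t)}c\,dt+\int_{1/3}^b\frac{G(t)}c\,dt\ge0 .
\end{equation}

If $m\le\frac14$, then $\frac43-\theta\le\frac9{16}$ by \eqref{eq:theta}, and
\[
\frac1p\int_{1/3}^b\frac{G(t)}c\,dt=\frac{35}{48}-\Big(\frac43-\theta\Big)\ln\frac{16}5-\frac23\ln\frac{16}{15}>0.03 .
\]
The first integral in \eqref{eq:last} is nonnegative by Lemma~\ref{lem:adm}.

If $m>\frac14$, then \eqref{eq:theta} gives
\[
\frac1p\int_{1/3}^b\frac{G(t)}c\,dt=\frac{11}{12}-\Big(\frac43-\theta\Big)\ln4-\frac23\ln\frac43\ge-0.084+0.46\,\delta^2 .
\]
We add the bound of Lemma~\ref{lem:gain}, with $m=\frac12-\delta$. The left side of \eqref{eq:last} is then at least
\[
p\,(0.02-0.26\,\delta+0.87\,\delta^2).
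\]
This is positive, since $0.26^2<4\cdot0.02\cdot0.87$. So $\Delta^+$ is admissible.
\end{proof}

We have proved \eqref{eq:goal} in all cases, and with it Proposition~\ref{pr:key}.

\end{document}
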